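\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Orthogonal polynomials for doubling measures]{Orthogonal polynomials on the circle for doubling measures: the problem of Steklov in $L^p$ and mean convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\{\phi_n\}$ be the orthonormal polynomials of a doubling measure $\sigma$ on the unit circle. We show that the averages of $|\phi_n|^2d\sigma$ at scale $1/n$ are $A_2$ weights, uniformly in $n$. This gives necessary and sufficient conditions in two classical problems. The polynomials are bounded in $L^p_\sigma$ for some $p>2$ if and only if a negative power of $\sigma'$ is integrable. The partial sum operators are uniformly bounded in $L^p_\sigma$ for some $p\ne2$ if and only if the logarithms of the averages of $\sigma$ are bounded in BMO. Both conditions hold for every $A_\infty$ weight. We also find the limit of the polynomial entropy, and we construct a singular measure with full support for which $\{\phi_n\}$ is a basis of $L^p_\sigma$ for all $1<p<\infty$.

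{\it MSC: 42C05, 42C10, 42B20; key words: orthogonal polynomials, doubling measure, mean convergence, matrix weight.}
\end{abstract}

\section{Introduction}

Consider a probability measure $d\sigma=w\,dm+d\sigma_s$ with infinite support on the unit circle $\T$. Here $m$ is the normalized Lebesgue measure and $\sigma_s$ is singular. Let $\phi_n$ be the orthonormal polynomials of $\sigma$ with positive leading coefficients, and put $\phi_n^*(z)=z^n\overline{\phi_n(1/\bar z)}$. The partial sums of the orthogonal expansion of $f$ are
\[
\Pi_nf(z)=\int K_n(z,\zeta)f(\zeta)\,d\sigma(\zeta),\qquad K_n(z,\zeta)=\sum_{k<n}\phi_k(z)\overline{\phi_k(\zeta)}.
\]
If $\log w\in L^1$, let $S$ be the outer function with $|S|^{-2}=w$ and $S(0)>0$. By Szeg\H{o}'s theorem \cite[Section 2.4]{sim},
\begin{equation}\label{sz}
\int|\phi_n^*/S-1|^2dm+\int|\phi_n|^2d\sigma_s\to0 .
\end{equation}

For every measure, $\phi_n$ and $\Pi_n$ have norm one in $L^2_\sigma$. Two classical problems ask what remains of this for other exponents.

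The first is the problem of Steklov. He conjectured that a positive lower bound on the weight makes the polynomials bounded, and Rakhmanov \cite{rakh} disproved this. Aptekarev, Denisov and Tulyakov \cite{adt} showed that, for any $q<\infty$, the conditions $w\ge\delta$, $\|w\|_q\le C$ allow $\|\phi_n\|_\infty$ to be of order $\sqrt n$. These conditions therefore give no bound in any $L^p$ with $p>2$. Nor do they control the polynomial entropy
\[
E(n,\sigma)=\int|\phi_n|^2\log|\phi_n|\,d\sigma .
\]
The following positive results are the closest to ours.

\begin{theorem}[Denisov--Rush \cite{dr}]\label{tdr}
If $\sigma_s=0$ and $w,w^{-1}\in{\rm BMO}$, then $\|\phi_n^*-S\|_p\to0$ for some $p>2$, and $E(n,\sigma)\to-\frac12\int\log w\,dm$.
\end{theorem}

\begin{theorem}[Alexis--Aptekarev--Denisov \cite{aad}]\label{taad}
If $\sigma_s=0$ and $w\in A_2$, then $\sup_n\|\phi_n\|_{L^p_\sigma}<\infty$ for some $p>2$, and the entropy has the same limit.
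\end{theorem}

The second problem is that of mean convergence: for which $\sigma$ and $p$ does the analog
\begin{equation}\label{riesz}
\sup_n\|\Pi_n\|_{L^p_\sigma\to L^p_\sigma}<\infty
\end{equation}
of M.~Riesz's theorem hold? On an interval, the answer is known for Jacobi weights \cite{pol,nr,muck} and for generalized Jacobi weights \cite{bad}. General necessary conditions were found in \cite{mnt}, and the kernel $K_n$ for $w\in A_2(\T)$ is treated in \cite[Section 4]{aad}.

The proofs in \cite{dr,aad} compare $\Pi_n$ with the Fourier projection. The latter is not uniformly bounded in $L^2_\sigma$ outside the class $A_2$, and this excludes even the weight $|\sin x|$ of the Legendre polynomials. Three questions remain. (a) What happens beyond $A_2$, for $A_\infty$ weights or for measures with a singular part? (b) Are there conditions that are both necessary and sufficient? (c) Is there a local result, as in Steklov's original formulation? We answer them for doubling measures.

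We say that $\sigma$ is {\it doubling on an open arc} $\Delta$ if $\sigma(\Delta)>0$ and $\sigma(I)\le L\sigma(I')$ for all adjacent arcs $I,I'\subset\Delta$ of equal length. If this holds with $\Delta=\T$, we call $\sigma$ {\it doubling}. A doubling measure is {\it symmetric} if $\sigma(I)/\sigma(I')\to1$ uniformly as $m(I)\to0$. Every $A_\infty$ weight is doubling, and symmetric measures can be singular.

Divide $\T$ into $n$ equal arcs starting at $1$, and call them {\it cells}. Define two step functions by
\[
w_n=\frac{\sigma(J)}{m(J)},\qquad \rho_n=\frac1{m(J)}\int_J|\phi_n|^2d\sigma\qquad\text{on each cell }J.
\]

\begin{theorem}\label{t1}
Let $\sigma$ be doubling on $\Delta$ and let $\Delta_0\subset\Delta$ be a closed arc. There are $C$ and $p_0>2$ such that, for all $n$,
\begin{equation}\label{main}
[\rho_n]_{A_2(\Delta_0)}\le C,\qquad \int_{\Delta_0}\rho_n^{p_0/2}dm\le C,\qquad |\phi_n|^2w_n\le C\rho_n\ \text{ on }\Delta_0 .
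\end{equation}
If $\sigma$ is doubling, one can take $\Delta_0=\T$, with $C$ and $p_0$ depending only on $L$. If $\sigma$ is symmetric, every $p_0<\infty$ is allowed, with $C=C(\sigma,p_0)$.
\end{theorem}

{\bf Remark.} Nothing is assumed about $\sigma$ outside $\Delta$. If Steklov's condition $w\ge\delta$ also holds on $\Delta$, then \eqref{main} gives $\|\phi_n\|_{L^{p_0}(\Delta_0)}\le C$ and $\|\phi_n\|_{L^\infty(\Delta_0)}\le Cn^{1/p_0}$.\smallskip

The next two theorems are the criteria.

\begin{theorem}\label{t2}
Let $\sigma$ be doubling.
\begin{itemize}
\item[(a)] $\sup_n\|\phi_n\|_{L^p_\sigma}<\infty$ for some $p>2$ if and only if $w^{-\epsilon}\in L^1$ for some $\epsilon>0$. In that case $\int|\phi_n^*-S|^pw\,dm+\int|\phi_n|^pd\sigma_s\to0$ for some $p>2$.
\item[(b)] If $w^{-1}\in L^q$ for all $q<\infty$, then $\|\phi_n^*-S\|_p\to0$ for $2\le p<p_0$.
\item[(c)] If $\sigma_s=0$ and $w\in A_\infty$, then $\|\phi_n^*/S-1\|_p\to0$ for some $p>2$.
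\end{itemize}
\end{theorem}

\begin{theorem}\label{t3}
Let $\sigma$ be doubling.
\begin{itemize}
\item[(a)] The bound \eqref{riesz} holds for some $p\in(1,\infty)\setminus\{2\}$ if and only if
\begin{equation}\label{bmo}
\sup_n\|\log w_n\|_{\rm BMO}<\infty .
\end{equation}
It then holds for all $p$ close to $2$. In particular, this is the case for every $A_\infty$ weight.
\item[(b)] For each $p\in(1,\infty)$, the bound \eqref{riesz} implies
\begin{equation}\label{ap}
\sup_n\,[w_n^{1-p/2}]_{A_p}<\infty .
\end{equation}
\item[(c)] If $\sigma$ is symmetric, then \eqref{riesz} and \eqref{ap} are equivalent for each $p\in(1,\infty)$.
\end{itemize}
\end{theorem}

{\bf Remark.} Condition \eqref{bmo} is a real restriction. Split the mass of every triadic arc in the proportions $a,1-2a,a$, where $0<a<1/2$ and $a\neq1/3$. The resulting measure is doubling, and $\log w_{3^k}$ is a sum of $k$ independent copies of a nonconstant random variable. So \eqref{riesz} fails for all $p\ne2$.\smallskip

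This example might suggest that \eqref{bmo} is just the $A_\infty$ condition. In fact, mean convergence does not even require an absolutely continuous part.

\begin{theorem}\label{t4}
There is a singular continuous measure with support $\T$ whose orthonormal polynomials form a Schauder basis of $L^p_\sigma$ for every $1<p<\infty$. There is also such a measure with support $[-1,1]$.
\end{theorem}

For the entropy we obtain the following extension of Theorems \ref{tdr} and \ref{taad}. It covers all $A_\infty$ weights and all doubling measures that satisfy Steklov's condition.

\begin{corollary}\label{c1}
If $\sigma$ is doubling and $\log w\in L^q$ for some $q>p_0/(p_0-2)$, then
\[
\lim_{n\to\infty}E(n,\sigma)=-\frac12\int\log w\,dm .
\]
For symmetric $\sigma$, any $q>1$ suffices.
\end{corollary}

The results also apply to the orthonormal polynomials $p_n$ of a probability measure $\mu$ on the line. Let $\mathcal L_nf$ be the Lagrange interpolant of $f$ at the zeros of $p_n$. By the Erd\H{o}s--Tur\'an theorem, $\mathcal L_nf\to f$ in $L^2_\mu$ when $\mu$ has compact support and $f$ is continuous. For larger exponents and generalized Jacobi weights, see \cite{nev}.

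\begin{corollary}\label{c2}
{\rm(a)} Let $\mu$ have compact support. Suppose that it is doubling on an open interval and that $\mu'\ge\delta>0$ a.e.\ there. Then for each compact subinterval $I$ there is $p>2$ with $\sup_n\|p_n\|_{L^p(I)}<\infty$.

{\rm(b)} If $\mu$ is given by an $A_\infty$ weight on $[-1,1]$, then for all $p$ close to $2$ the system $\{p_n\}$ is a Schauder basis of $L^p_\mu$, and $\mathcal L_nf\to f$ in $L^p_\mu$ for every continuous $f$.
\end{corollary}

We do not determine the best $p_0$; by \cite{aad}, it must tend to $2$ as $L\to\infty$. We also give no criterion for measures that are not doubling.

Our method is to study the $2\times2$ Gram matrix of $\phi_n^*$ and $\phi_n$, averaged over an arc. Its determinant is bounded above at all scales, for every measure. Doubling bounds it below at the scale $1/n$. Together, these two bounds form the matrix $A_2$ condition of Treil and Volberg \cite{tv}. The upper bound is related to Khrushchev's formula for $|\phi_n|^2d\sigma$ \cite{khr}. Muckenhoupt conditions have appeared in other roles in inverse spectral theory \cite{vy,bes}. Reducing $\Pi_n$ to Hilbert transforms goes back to Pollard \cite{pol}, and testing it by operators of finite rank goes back to Newman and Rudin \cite{nr}.\medskip

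Section 2 contains the proofs of the main results. The Appendix gives the inequalities for polynomials, states the theorem on matrix weights that we use, and constructs the singular measure.\medskip

We identify $\T$ with $\mathbb R/2\pi\mathbb Z$, write $Q(x)$ for $Q(e^{ix})$, and denote the distance on $\T$ by $|x-y|$. The average over $I$ with respect to $m$ is $\av{\cdot}_I$, and $\|\cdot\|_p$ is the norm of $L^p(m)$. We put $p'=p/(p-1)$ and $[v]_{A_p}=\sup_I\av v_I\av{v^{1-p'}}_I^{p-1}$; in $[v]_{A_2(\Delta_0)}$ only arcs $I\subset\Delta_0$ are used. The standard facts about BMO and $A_p$ can be found in \cite{stein}. The Poisson kernel is $\PP_a(z)=(1-|a|^2)/|1-\bar az|^2$, and $P_+$ is the Riesz projection. The symbol $\dagger$ denotes the conjugate transpose, and matrices are ordered as quadratic forms. The constants $c,C$, and those implied by $\lesssim$ and $\sim$, never depend on $n$.

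\section{Proofs of main results}

Put
\[
u=\begin{pmatrix}\overline{\phi_n^*}\\[2pt] \overline{\phi_n}\end{pmatrix},\qquad \JJ=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
For $e\in\mathbb C^2$, the function $u^\dagger e$ is a polynomial of degree at most $n$. The Christoffel--Darboux formula \cite[Section 2.2]{sim} reads
\begin{equation}\label{cd}
(1-z\bar\zeta)K_n(z,\zeta)=\phi_n^*(z)\overline{\phi_n^*(\zeta)}-\phi_n(z)\overline{\phi_n(\zeta)}=u(z)^\dagger\JJ u(\zeta).
\end{equation}
The first lemma needs no assumption on the measure.

\begin{lemma}\label{up}
For all $n\ge1$ and $|a|<1$, we have $\det\int uu^\dagger\,\PP_a\,d\sigma\le1$.
\end{lemma}
\begin{proof}
Since $K_n(a,a)>0$, formula \eqref{cd} shows that $\beta=\phi_n(a)/\phi_n^*(a)$ satisfies $|\beta|<1$. Let
\[
F=\frac{\phi_n^*-\bar\beta\phi_n}{\sqrt{1-|\beta|^2}},\qquad F^*=\frac{\phi_n-\beta\phi_n^*}{\sqrt{1-|\beta|^2}}.
\]
Then $|F|=|F^*|$ on $\T$, and $(1-z\bar a)K_n(z,a)=\overline{F(a)}F(z)$. The identity $\int|K_n(\cdot,a)|^2d\sigma=K_n(a,a)$ becomes $\int|F|^2\PP_a\,d\sigma=1$. So the Gram matrix of $F,F^*$ in $L^2(\PP_a\,d\sigma)$ has ones on the diagonal, and its determinant is at most one. The Gram matrix of $\phi_n^*,\phi_n$ has the same determinant, because the transition matrix has determinant one.
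\end{proof}

From now on $\sigma$ is as in Theorem \ref{t1}. A cell is {\it good} if it meets $\Delta_0$. When $\sigma$ is doubling we take $\Delta_0=\T$, so all cells are good. Otherwise we take $n$ so large that the good cells stay at a fixed positive distance from $\T\setminus\Delta$; the finitely many other values of $n$ affect only the constant in \eqref{main}. Define a matrix step function by
\[
G=n\int_Juu^\dagger d\sigma\qquad\text{on each cell }J .
\]
Both diagonal entries of $G$ equal $\rho_n$.

\begin{lemma}\label{low}
We have $\det G\gtrsim1$ on good cells. If $\sigma$ is symmetric, then $\det G\to1$ uniformly as $n\to\infty$.
\end{lemma}
\begin{proof}
On $\T$ we have $\phi_n=z^n\overline{\phi_n^*}$, so $|\det(u(x),u(y))|=|u(x)^\dagger\JJ u(y)|$. The formula for a Gram determinant and \eqref{cd} give, on the cell $J$,
\begin{equation}\label{det}
\det G=\frac{n^2}2\int_J\int_J|1-e^{i(x-y)}|^2|K_n(x,y)|^2\,d\sigma(x)\,d\sigma(y).
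\end{equation}
By Lemma \ref{chr}, $|K_n(x,y)|\gtrsim1/\sigma(J)$ for $x,y\in J$ with $|x-y|\le c/n$. Take two subarcs of $J$ of length $c/(3n)$ at distance $c/(3n)$ from each other. By doubling, each has measure $\gtrsim\sigma(J)$. Integrating over their product proves the first claim.

For the second claim we identify the scaling limit of $K_n$, in the spirit of \cite{lub}. Take any sequence of cells $J=[x_n,x_n+2\pi/n)$ and substitute $x=x_n+t/n$. Let $\sigma_n$ be the image of $\sigma/\sigma(J)$ on $-\pi n\le t<\pi n$. By symmetry, $\sigma_n\to dt/2\pi$ vaguely. By \eqref{dbl}, $\sigma_n([-t,t])\lesssim t^s$ for $t\ge1$. The function
\[
k_n(t,\tau)=\sigma(J)K_n(x_n+t/n,\,x_n+\tau/n)
\]
is the reproducing kernel of ${\rm span}\{e^{ijt/n}:0\le j<n\}$ in $L^2_{\sigma_n}$. For $\tau\in[0,2\pi]$ and real $t$, Lemmas \ref{poly} and \ref{chr} give
\[
\|k_n(\cdot,\tau)\|_{L^2_{\sigma_n}}\lesssim1,\qquad |k_n(t,\tau)|+|\partial_tk_n(t,\tau)|\lesssim(1+|t|)^{s/2}.
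\]
Fix $\tau$. Every subsequence of $k_n(\cdot,\tau)$ has a further subsequence that converges locally uniformly and as tempered distributions. Its limit $k$ belongs to $L^2(\mathbb R)$ and has spectrum in $[0,1]$.

For $\chi\in C_c^\infty(0,1)$, put $g(t)=\int\chi(\xi)e^{i\xi t}d\xi$ and
\[
g_n(t)=\frac1n\sum_j\chi(j/n)e^{ijt/n}=\sum_{l\in\mathbb Z}g(t+2\pi nl).
\]
Then $g_n\to g$ locally uniformly, and $|g_n(t)|\le C_N(1+|t|)^{-N}$ for $|t|\le\pi n$ and every $N$. Passing to the limit in the reproducing formula for $g_n$, we get $g(\tau)=\frac1{2\pi}\int g\bar k\,dt$. As $\chi$ is arbitrary, $k(t)=\int_0^1e^{i\xi(t-\tau)}d\xi$.

The kernels $k_n$ are Hermitian, so they are equicontinuous in both variables on $[0,2\pi]^2$, and the convergence is uniform there. Hence \eqref{det} tends to
\[
\frac12\int_0^{2\pi}\!\!\int_0^{2\pi}4\sin^2\frac{t-\tau}2\,\frac{dt\,d\tau}{4\pi^2}=1.\qedhere
\]
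\end{proof}

We now combine the two bounds.

\begin{lemma}\label{key}
For $e\in\mathbb C^2\setminus\{0\}$, put $\omega_e=e^\dagger Ge$. There is $p_0>2$ such that, on $\Delta_0$ and for all arcs $I\subset\Delta_0$,
\begin{gather}
\det G\sim1,\qquad \det\av G_I\sim1,\qquad w_n\,uu^\dagger\le CG,\label{k1}\\
\av{\omega_e}_I\av{\omega_e^{-1}}_I\le C,\qquad \av{\omega_e^{p_0/2}}_I\le C\av{\omega_e}_I^{p_0/2},\label{k2}
\end{gather}
uniformly in $e$. If $\sigma$ is symmetric, every $p_0<\infty$ is allowed.
\end{lemma}
\begin{proof}
Fix $M\ge1$, put $r=e^{-M/n}$, and let
\[
W(x)=\int uu^\dagger\,\PP_{re^{ix}}\,d\sigma .
\]
Lemma \ref{up} and the semigroup property of the Poisson kernel give
\begin{equation}\label{pois}
\det W\le1,\qquad \det\int W\PP_a\,dm\le1\quad\text{for all }|a|<1 .
\end{equation}
Since $\PP_{re^{ix}}(y)\gtrsim n(1+n|x-y|)^{-2}$, we have $G\le CW$. For the same reason, Lemma \ref{poly} applied to $u^\dagger e$ gives $w_nuu^\dagger\le CW$ on good cells. On such a cell, both eigenvalues of $G^{-1/2}WG^{-1/2}$ are $\gtrsim1$, while their product is $\lesssim1$ by \eqref{pois} and Lemma \ref{low}. Therefore
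\begin{equation}\label{wg}
cG\le W\le CG\quad\text{on good cells},
\end{equation}
with constants depending on $M$. For every arc $I$ there is $a$ with $\PP_a\gtrsim1/m(I)$ on $I$, so $\det\av G_I\lesssim1$. The opposite bound holds because $\sqrt{\det}$ is concave on positive $2\times2$ matrices. Taking $M=1$, we obtain \eqref{k1}.

Next, let $\nu$ be a probability measure, let $X$ be a positive $2\times2$ matrix function with $\det X\ge\alpha>0$, and put $B=\int Xd\nu$. We claim that
\begin{equation}\label{a2}
\int e^\dagger Xe\,d\nu\cdot\int\frac{d\nu}{e^\dagger Xe}\le\frac{\det B}\alpha .
\end{equation}
Indeed, the adjugate of a $2\times2$ matrix depends on it linearly, so $\int X^{-1}d\nu\le\alpha^{-1}(\det B)B^{-1}$. For $f=Be$, the Cauchy--Schwarz inequality gives $(e^\dagger Be)^2/(e^\dagger Xe)\le f^\dagger X^{-1}f$. Integration yields \eqref{a2}.

Take $X=G$ and let $\nu$ be the normalized Lebesgue measure on $I$. This gives the first bound in \eqref{k2}. The second is the reverse H\"older inequality for $A_2$ weights.

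Finally, let $\sigma$ be symmetric and $\epsilon>0$. For $n\ge M$, the kernel $\PP_{re^{ix}}$ is constant on each cell up to a factor $1+O(1/M)$. Hence
\[
W(x)\ge(1-C/M)\int G\,\PP_{re^{ix}}\,dm
\]
with an absolute constant $C$. By concavity and Lemma \ref{low}, we can choose $M$ and $n_0$ so that $\det W\ge(1+\epsilon)^{-1}$ for $n\ge n_0$. Let $\omega=e^\dagger We$ and $\widetilde\omega=\omega/\int\omega\PP_a\,dm$. Then \eqref{pois} and \eqref{a2} imply
\[
\int(\log\widetilde\omega)^2\,\PP_a\,dm\le\int(\widetilde\omega+\widetilde\omega^{-1}-2)\,\PP_a\,dm\le\epsilon
\]
for every $a$. Thus $\|\log\omega\|_{\rm BMO}\le C\sqrt\epsilon$ with an absolute constant $C$. By the John--Nirenberg theorem, $\omega$ satisfies the reverse H\"older inequality with exponent $c/\sqrt\epsilon$. By \eqref{wg}, so does $\omega_e$. For the finitely many $n<n_0$ we have $\omega_e\sim|e|^2$, and there is nothing to prove.
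\end{proof}

\begin{proof}{\it (Theorem \ref{t1}).}
Take $e=(0,1)^T$ in Lemma \ref{key}. Then $u^\dagger e=\phi_n$, $\omega_e=\rho_n$, and $\int\rho_n\,dm=1$. When $\Delta_0=\T$, the measure enters the general estimates only through \eqref{dbl}, so $C$ and $p_0$ depend only on $L$.
\end{proof}

\begin{proof}{\it (Theorem \ref{t2}).}
For $p\ge2$ we have
\begin{equation}\label{lp}
\int\rho_n^{p/2}w_n^{1-p/2}dm\le\int|\phi_n|^pd\sigma\lesssim\int\rho_n^{p/2}w_n^{1-p/2}dm .
\end{equation}
The left inequality is Jensen's on each cell, and the right one follows from \eqref{main}. Jensen's inequality also gives $\int w_n^{-q}dm\le\int w^{-q}dm$ for $q>0$.

If $w^{-\epsilon}\in L^1$, then H\"older's inequality and \eqref{main} bound the right side of \eqref{lp} for $p>2$ close to $2$. Conversely, let $\epsilon=(p-2)/(p+2)$. Then
\[
\int w_n^{-\epsilon}dm\le\Bigl(\int\rho_n^{p/2}w_n^{1-p/2}dm\Bigr)^{\frac2{p+2}}\Bigl(\int\rho_n^{-1}dm\Bigr)^{\frac p{p+2}},
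\]
and $\int\rho_n^{-1}dm\le[\rho_n]_{A_2}\le C$. Since $w_n\to w$ a.e., Fatou's lemma completes the proof of the criterion in (a).

In case (b), the estimate $|\phi_n|^2\lesssim\rho_nw_n^{-1}$ and H\"older's inequality bound $\|\phi_n\|_p$ for each $p<p_0$. In case (c), the reverse H\"older inequality for $w$ gives $\av{(w/w_n)^r}_J\lesssim1$ on every cell, for some $r\in(1,p_0/2]$. Hence $\int(|\phi_n|^2w)^rdm\lesssim\int\rho_n^rdm\lesssim1$.

In all three cases, \eqref{sz} gives convergence in measure. Together with a bound in $L^p$, this implies convergence for all smaller exponents.
\end{proof}

For Theorem \ref{t3} we need one more lemma. It shows that \eqref{riesz} is a condition on size alone, with no cancellation involved. The characteristic $[V]_p$ is defined in \eqref{char}.

\begin{lemma}\label{crit}
Let $\sigma$ be doubling and $1<p<\infty$. Put $b=w_n^{1/p-1/2}$ and $V_n=b\,G^{-1/2}$. Then \eqref{riesz} holds if and only if $\sup_n[V_n]_p<\infty$.
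\end{lemma}
\begin{proof}
Since the diagonal entries of $G$ are equal, $\JJ G\JJ=(\det G)G^{-1}$. So for $v=\sqrt{w_n}\,u$, the bounds \eqref{k1} imply
\begin{equation}\label{vv}
|G^{-1/2}v|\lesssim1,\qquad |v^\dagger\JJ\xi|\lesssim|G^{-1/2}\xi|\quad(\xi\in\mathbb C^2).
\end{equation}

{\bf 1. Sufficiency.} Let $f\in L^p_\sigma$. By \eqref{mt}, the norms of $L^{p'}_\sigma$ and $L^{p'}(w_ndm)$ are equivalent on polynomials of degree less than $n$. The Hahn--Banach theorem therefore gives $g$ with
\[
\|w_n^{1/p}g\|_p\lesssim\|f\|_{L^p_\sigma},\qquad \int g\,\overline Q\,w_n\,dm=\int f\,\overline Q\,d\sigma\quad(\deg Q<n).
\]
Thus $\Pi_nf(z)=\int K_n(z,\cdot)\,g\,w_n\,dm$. Using \eqref{cd} for $|z|<1$ and taking boundary values, we get
\[
\Pi_nf=u^\dagger\JJ P_+\mathbf f,\qquad \mathbf f=w_n\,g\,u .
\]
By \eqref{vv}, $w_n^{1/p}|\Pi_nf|\lesssim|V_nP_+\mathbf f|$ and $|V_n\mathbf f|\lesssim w_n^{1/p}|g|$. Theorem \ref{hmw} and \eqref{mt} now give $\|\Pi_nf\|_{L^p_\sigma}\lesssim\|f\|_{L^p_\sigma}$.\smallskip

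{\bf 2. Necessity.} Let $I$ be an arc made of whole cells, let $x_0\in I$, and put $\psi(x)=e^{i(x-x_0)}$. The kernel
\[
H(x,y)=\chi_I(x)\,u(x)^\dagger\JJ u(y)\,\chi_I(y)
\]
defines, by \eqref{cd}, the operator
\[
\chi_I(\Pi_n-\psi\,\Pi_n\bar\psi)\chi_I=\chi_I(1-\psi)\Pi_n\chi_I+\chi_I\psi\,\Pi_n(1-\bar\psi)\chi_I .
\]
Its norm in $L^p_\sigma$ is $\lesssim m(I)\|\Pi_n\|$, and its rank is at most two. Choose an Auerbach basis of its range, that is, a basis of unit vectors $f_j$ whose coordinate functionals have norm one. Then $H(x,y)=\sum_{j\le2}f_j(x)g_j(y)$, where $\|g_j\|_{L^{p'}_\sigma}$ does not exceed the norm of the operator. Hence
\begin{equation}\label{mixed}
\Bigl(\int_I\Bigl(\int_I|H(x,y)|^{p'}d\sigma(y)\Bigr)^{p/p'}d\sigma(x)\Bigr)^{1/p}\lesssim m(I)\|\Pi_n\| .
\end{equation}

Put
\[
h(x,y)=|v(x)^\dagger\JJ v(y)|,\qquad \Lambda(x,y)=\|G(x)^{-1/2}G(y)^{1/2}\| .
\]
On a product of two cells, $\Lambda$ is constant and $h\lesssim\Lambda$ by \eqref{vv}. The average of $h^2$ over this product, with respect to $\sigma\times\sigma$, equals
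\[
{\rm tr}\bigl(\JJ G(x)\JJ G(y)\bigr)=\det G(x)\cdot{\rm tr}\bigl(G(x)^{-1}G(y)\bigr)\gtrsim\Lambda^2 .
\]
So the average of $h$ is $\gtrsim\Lambda$. Averaging over cells does not increase the mixed norm in \eqref{mixed}. We may therefore replace $|H|$ there by the step function $\Lambda(x,y)(w_n(x)w_n(y))^{-1/2}$, and then $d\sigma$ by $w_ndm$. After division by $m(I)$, the left side is the expression in \eqref{char} for $V_n$ and $I$.

Any other arc lies in a union of cells that is at most three times longer, or in a union of two adjacent cells. In the second case the integrand in \eqref{char} takes at most four values, each of which is already controlled. Hence $[V_n]_p\lesssim\|\Pi_n\|$.
\end{proof}

\begin{proof}{\it (Theorem \ref{t3}).}
We have $\|V_n(x)V_n(y)^{-1}\|=b(x)b(y)^{-1}\Lambda(x,y)$. Since $\det G\sim1$, we have $\Lambda\gtrsim1$. Thus
\[
[V_n]_p\gtrsim\sup_I\av{b^p}_I^{1/p}\av{b^{-p'}}_I^{1/p'}=[w_n^{1-p/2}]_{A_p}^{1/p}.
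\]
This proves (b). It also proves the necessity in (a), because the $A_p$ characteristic of a weight controls the BMO norm of its logarithm.

For the converse, fix an arc $I$, and put $B=\av G_I$ and $\lambda=\|G^{1/2}B^{-1/2}\|$. If $e_1,e_2$ are the columns of $B^{-1/2}$, then $\lambda^2\le\omega_{e_1}+\omega_{e_2}$ and $\av{\omega_{e_j}}_I=1$. So \eqref{k2} gives $\av{\lambda^{p_0}}_I\lesssim1$. For $2\times2$ matrices, $\|X^{-1}\|=\|X\|/|\det X|$. Together with \eqref{k1}, this implies $\Lambda(x,y)\lesssim\lambda(x)\lambda(y)$. By Lemma \ref{crit}, it remains to bound
\begin{equation}\label{last}
\av{(b\lambda)^p}_I^{1/p}\,\av{(\lambda/b)^{p'}}_I^{1/p'}
\end{equation}
uniformly in $I$ and $n$.

Assume \eqref{bmo}. Fix $r\in(2,p_0)$ and define $t$ by $1/t=1/r-1/p_0$. If $p,p'\le r$, then \eqref{last} is $\lesssim(\av{b^t}_I\av{b^{-t}}_I)^{1/t}$ by H\"older's inequality. The BMO norm of $\log b^t=t(1/p-1/2)\log w_n$ is uniformly small when $p$ is close to $2$. The John--Nirenberg theorem then bounds the last product, which proves the sufficiency in (a).

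If $\sigma_s=0$ and $w\in A_\infty$, then $w\in A_q$ for some $q$. Jensen's inequality bounds the $A_q$ expression for $w_n$ on arcs made of cells, and the values of $w_n$ on adjacent cells are comparable. So $\sup_n[w_n]_{A_q}<\infty$, and \eqref{bmo} holds.

Finally, let $\sigma$ be symmetric and assume \eqref{ap}. The reverse H\"older inequalities for $b^p$ and $b^{-p'}$ give $\epsilon>0$ such that
\[
\av{b^{p+\epsilon}}_I^{1/(p+\epsilon)}\av{b^{-p'-\epsilon}}_I^{1/(p'+\epsilon)}\lesssim1 .
\]
Since $p_0$ can now be taken arbitrarily large, H\"older's inequality bounds \eqref{last}. This proves (c).
\end{proof}

We pass to the line in the usual way. For a measure $\mu$ on $[-1,1]$, let $\sigma$ be the even measure on $\T$ whose image under $t=\cos x$ is $\mu$. Let $s_n$ be the orthogonal projection in $L^2_\mu$ onto polynomials of degree at most $n$. Then
\begin{equation}\label{line}
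p_n(\cos x)=c_ne^{-inx}(\phi_{2n}+\phi_{2n}^*)(x),\qquad (s_nf)(\cos x)=e^{-inx}\,\Pi_{2n+1}\bigl(e^{inx}f(\cos x)\bigr).
\end{equation}
The first formula is Szeg\H{o}'s \cite[Section 11.5]{szego}. The second holds because the projection onto trigonometric polynomials of degree at most $n$ commutes with $x\mapsto-x$.

\begin{proof}{\it (Theorem \ref{t4}).}
Take the measure $\sigma$ of Lemma \ref{sing}. Let $p>2$, so that $0<1-p'/2<1/2$. For an arc $I$, put $a=\min_Iw_n$. Then
\[
\av{w_n^{1-p/2}}_I^{1/p}\le a^{1/p-1/2},\qquad \av{w_n^{1-p'/2}}_I^{1/p'}\le\av{\sqrt{w_n}}_I^{2/p'-1}\lesssim a^{1/p'-1/2}.
\]
The product is bounded, which is \eqref{ap}. By Theorem \ref{t3}(c) and duality, \eqref{riesz} holds for all $1<p<\infty$. Since $\sigma$ is singular, polynomials are dense in $L^p_\sigma$ by the F.~and M.~Riesz theorem. So $\{\phi_n\}$ is a basis. As $\sigma$ is even, \eqref{line} and the Weierstrass theorem give the same conclusion for its image on $[-1,1]$.
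\end{proof}

\begin{proof}{\it (Corollary \ref{c1}).}
Let $d\nu_n=|\phi_n|^2d\sigma$ and $l_n=\log|\phi_n|$. By \eqref{main},
\[
2l_n\le C+\log^+\rho_n+\log^+w_n^{-1}.
\]
The right side is constant on cells, so its powers have the same integrals against $d\nu_n$ and $\rho_ndm$. It is bounded in $L^q(m)$, because $\int\rho_n\,dm=1$ and $\|\log^+w_n^{-1}\|_q\le\|\log w\|_q$ by Jensen's inequality. Also, $\rho_n$ is bounded in $L^{p_0/2}$. Where $l_n\le0$, the function $|\phi_n|^2|l_n|^{1+\epsilon}$ is bounded. H\"older's inequality therefore gives $\sup_n\int|l_n|^{1+\epsilon}d\nu_n<\infty$ for some $\epsilon>0$.

Consequently, truncating $l_n$ at the levels $\pm R$ changes $E(n,\sigma)=\int l_n\,d\nu_n$ by $O(R^{-\epsilon})$. By \eqref{sz}, $\nu_n\to m$ in total variation and $l_n\to-\frac12\log w$ in measure. Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{proof}{\it (Corollary \ref{c2}).}
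(a) Rescale so that the support of $\mu$ lies in $(-1,1)$. The change of variable $t=\cos x$ is then bi-Lipschitz on the given interval. So $\sigma$ is doubling, and $w\gtrsim1$, on the corresponding arc. By \eqref{line}, $|p_n(\cos x)|=|u^\dagger e|$, where $u$ is taken in degree $2n$ and $\int\omega_e\,dm=1$. Now apply \eqref{k1} and \eqref{k2}.

(b) Recall that $A_\infty$ is an equivalence relation between measures, and that $dt$ and $dt/\sqrt{1-t^2}$ are equivalent on $[-1,1]$. So $\sigma$ has an $A_\infty$ density on $[0,\pi]$ and, being even, on $\T$. By Theorem \ref{t3} and \eqref{line}, the projections $s_n$ are uniformly bounded in $L^p_\mu$ for $p$ near $2$. This gives the basis property.

For interpolation we use the duality argument of Askey \cite{ask}. Let $\widetilde\mu$ be the Gauss quadrature measure on the zeros of $p_n$, and let $\widetilde\sigma$ be the corresponding even measure on $\T$. The measures $\widetilde\sigma$ and $\sigma$ agree on trigonometric polynomials of degree less than $2n$. Test this on $|Q_x|^2$, with $Q_x$ from Lemma \ref{chr} and $n$ replaced by $2n$. By Bernstein's inequality, $|Q_x|\ge1/2$ within distance $1/(4n)$ of $x$. Hence $\widetilde\sigma(J)\lesssim\sigma(J)$ for each of the $2n$ cells. By \eqref{mt}, $\int|Q|\,d\widetilde\mu\lesssim\int|Q|\,d\mu$ for $\deg Q<n$. Thus, for $g\in L^{p'}_\mu$,
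\[
\Bigl|\int(\mathcal L_nf)\,g\,d\mu\Bigr|=\Bigl|\int f\,s_{n-1}g\,d\widetilde\mu\Bigr|\lesssim\|f\|_\infty\|s_{n-1}g\|_{L^1_\mu}\lesssim\|f\|_\infty\|g\|_{L^{p'}_\mu}.
\]
So the operators $\mathcal L_n:C[-1,1]\to L^p_\mu$ are uniformly bounded, and the Weierstrass theorem finishes the proof.
\end{proof}

\section{Appendix}

We begin with the matrix form of the Hunt--Muckenhoupt--Wheeden theorem. For a function $V$ on $\T$ with positive definite $2\times2$ values, let
\begin{equation}\label{char}
[V]_p=\sup_I\Bigl(\frac1{m(I)}\int_I\Bigl(\frac1{m(I)}\int_I\|V(x)V(y)^{-1}\|^{p'}dm(y)\Bigr)^{p/p'}dm(x)\Bigr)^{1/p}.
\end{equation}
Finiteness of $[V]_p$ is the matrix $A_p$ condition for $V^p$, in the form given in \cite{rou}.

\begin{theorem}[Nazarov--Treil \cite{nt}, Volberg \cite{vol}]\label{hmw}
If $1<p<\infty$ and $[V]_p\le K$, then $\|VP_+\mathbf f\|_p\le C(p,K)\|V\mathbf f\|_p$ for $\mathbb C^2$-valued functions $\mathbf f$.
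\end{theorem}

If $\sigma$ is doubling on $\Delta$, it has no atoms there, and there is $s=s(L)$ such that
\begin{equation}\label{dbl}
\sigma(I)\lesssim\bigl(m(I)/m(I')\bigr)^s\sigma(I')\qquad\text{for all arcs }I'\subset I\subset\Delta .
\end{equation}
The next two lemmas are versions of results of Mastroianni and Totik \cite{mt}; see \cite{var} for locally doubling measures. We prove them in the form used above.

\begin{lemma}\label{poly}
Let $1\le p<\infty$ and $\deg Q\le n$. For $x$ in a good cell,
\begin{equation}\label{pt}
\bigl(|Q(x)|+|Q'(x)|/n\bigr)^pw_n(x)\lesssim\int\frac{n\,|Q(y)|^p}{(1+n|x-y|)^2}\,d\sigma(y).
\end{equation}
If $\sigma$ is doubling, then
\begin{equation}\label{mt}
\int|Q|^pd\sigma\sim\sum_J\sigma(J)\sup_J|Q|^p\sim\int|Q|^pw_n\,dm .
\end{equation}
\end{lemma}
\begin{proof}
We use Peetre's maximal function. For an integer $M\ge0$, put
\[
T(y)=Q(y)\Bigl(\frac{1+e^{i(y-x)}}2\Bigr)^{Mn},\qquad D(y)=1+n|x-y|,\qquad A=\max_y|T(y)|D(y)^{-s-2}.
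\]
Let the maximum be attained at $y_0$. If $\Delta=\T$, take $M=0$.

Otherwise, fix $\eta>0$ such that the good cells are at distance at least $2\eta$ from $\T\setminus\Delta$. Let $A_0$ be the maximum of $|Q|$ on $|y-x|\le\eta/2$. By the Bernstein--Walsh inequality, $\|Q\|_\infty\le C_\eta^nA_0$. So $|T(y)|\le C_\eta^nA_0\cos^{Mn}(\eta/2)$ for $|y-x|\ge\eta$, whereas $A\ge A_0\cos^{Mn}(\eta/4)(1+n\eta)^{-s-2}$. A large $M$, independent of $n$, therefore forces $|y_0-x|<\eta$.

Take $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,M+1]$. Convolution with $\sum_j\chi(j/n)e^{ijy}$ reproduces $T$, and the derivative of this kernel is $O(n^2(1+n|y|)^{-s-4})$. Hence
\[
|T'(y)|\lesssim nA\,D(y)^{s+2}\quad\text{for all }y.
\]
This has two consequences. First, $|Q(x)|+|Q'(x)|/n\lesssim A$. Second, $|Q|\ge|T|\ge\frac12AD(y_0)^{s+2}$ on an arc $I_0\subset\Delta$ of length $c/n$ around $y_0$. By \eqref{dbl}, $n\sigma(I_0)\gtrsim D(y_0)^{-s}w_n(x)$. The integral over $I_0$ in \eqref{pt} is thus $\gtrsim A^pw_n(x)$, which proves \eqref{pt}.

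Summing \eqref{pt} over the cells gives the nontrivial half of the first relation in \eqref{mt}. The measure $w_ndm$ is doubling with a constant depending only on $L$, and it gives each cell the same mass as $\sigma$. Applying the first relation to it yields the second.
\end{proof}

\begin{lemma}\label{chr}
Let $x$ belong to a good cell $J$. There is a polynomial $Q_x$ of degree less than $n$ with $Q_x(x)=\|Q_x\|_\infty=1$ and $\int|Q_x|^2d\sigma\lesssim\sigma(J)$. Moreover,
\[
K_n(x,x)\sim\frac1{\sigma(J)},\qquad |K_n(y,x)|\ge\frac12K_n(x,x)\quad\text{for }y\in J,\ |x-y|\le c/n .
\]
\end{lemma}
\begin{proof}
For $t\ge1$ we have $\sigma\{y:|y-x|\le t/n\}\lesssim t^s\sigma(J)$. This follows from \eqref{dbl} while the arc stays in $\Delta$. It persists for larger $t$ because $\sigma$ is finite and $\sigma\{y:|y-x|\le\eta\}\gtrsim1$.

Fix an integer $r>s/2$, put $l=\lceil n/r\rceil$, and let
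\[
Q_x(y)=\Bigl(\frac1l\sum_{0\le j<l}e^{ij(y-x)}\Bigr)^r .
\]
Then $|Q_x(y)|\lesssim(1+n|x-y|)^{-r}$, and summation over dyadic arcs gives $\int|Q_x|^2d\sigma\lesssim\sigma(J)$.

Recall that $K_n(x,x)=\max|Q(x)|^2/\int|Q|^2d\sigma$ over $\deg Q<n$. The lower bound for $K_n(x,x)$ follows by taking $Q=Q_x$, and the upper bound follows from \eqref{pt}. Finally, $Q=K_n(\cdot,x)$ satisfies $\int|Q|^2d\sigma=K_n(x,x)$. So \eqref{pt} gives $|Q'|\lesssim nK_n(x,x)$ on $J$, and the last claim follows.
\end{proof}

It remains to construct the measure for Theorem \ref{t4}.

\begin{lemma}\label{sing}
There is an even, symmetric, singular probability measure such that $\av{\sqrt{w_n}}_I\lesssim\min_I\sqrt{w_n}$ for all $n$ and all arcs $I$.
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the class of positive, continuous, even, $2\pi$-periodic functions with mean one. For $v\in\mathcal C$, put $v^h(x)=\av v_{[x-h,x+h]}$ and $v^0=v$. Define
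\[
d(v)=\sup\Bigl|\log\frac{\av v_I}{\av v_{I'}}\Bigr|,\qquad \ell(v)=\int\sqrt v\,dm,\qquad R_0(v)=\sup_I\frac{\av{\sqrt v}_I}{\min_I\sqrt v},\qquad R(v)=\sup_{h\ge0}R_0(v^h).
\]
Here $I$ is any interval of $\mathbb R$, and $I'$ is adjacent to it and has the same length. Say that the pair $(\eta,R)$ is {\it attainable} if for every $\epsilon>0$ there is $v\in\mathcal C$ with $d(v)\le\epsilon$, $\ell(v)\le\eta$ and $R(v)\le R$. The main point is that $\eta$ can tend to zero while $R$ stays bounded.

We use the following fact repeatedly. Let $f,g$ range over compact subsets of $C(\T)$, and let the integer $N$ tend to infinity. Call an interval {\it long} if its length is at least $N^{-1/2}$, and {\it short} otherwise. Then, uniformly,
\begin{equation}\label{sep}
\av{f\,g(N\cdot)}_I=\av f_I\int g\,dm+o(1)\ \text{ for long }I,\qquad {\rm osc}_I\,f=o(1)\ \text{ for short }I .
\end{equation}

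{\bf 1. The pair $(5\sqrt t,2/t)$ is attainable for $0<t<1/2$.} This step is a variant of a construction of Kahane \cite{kah}. Given $\epsilon\in(0,1)$, let
\[
f_0=t,\qquad f_{k+1}=f_k+\epsilon f_k(1-f_k)\cos N_kx .
\]
Then $0<f_k<1$. By \eqref{sep}, we can choose the $N_k$ successively so that three properties hold for all $k$. First, $|\int f_k\,dm-t|<t/2$. Second, $\sup|\av{f_k}_I-\av{f_k}_{I'}|<\epsilon$; indeed, on short intervals the new difference is at most $\epsilon/2+o(1)$, and on long ones it changes by $o(1)$. Third,
\[
\int f_{k+1}^2\,dm\ge\int f_k^2\,dm+\frac{\epsilon^2}3\int f_k^2(1-f_k)^2dm .
\]
The third property forces $f_k(1-f_k)\to0$ in $L^2$. Since $\sqrt f\le f+\sqrt{f(1-f)}$, we get $\int\sqrt{f_k}\,dm\le2t$ for some $k$. Let $v$ be $t^2+f_k$ divided by its mean. Then $d(v)\le\epsilon/t^2$, $\ell(v)\le5\sqrt t$ and $R(v)\le2/t$.\smallskip

{\bf 2. Products.} For $f,g\in\mathcal C$, let $U_N$ be $f(x)g(Nx)$ divided by its mean. We claim that, up to errors $o(1)$ as $N\to\infty$,
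\begin{equation}\label{prod}
\begin{gathered}
d(U_N)\le\max\{d(f),d(g)\},\qquad \ell(U_N)=\ell(f)\ell(g),\\
R_0(U_N)\le\max\Bigl\{R_0(g),\frac{R_0(f)\ell(g)}{\min\sqrt g}\Bigr\},\qquad R(U_N)\le\max\Bigl\{R(f),R(g),\frac{R_0(f)}{\min\sqrt g}\Bigr\}.
\end{gathered}
\end{equation}
The first three relations follow from \eqref{sep} by treating long and short intervals separately. For the fourth, note that $U_N^h=(1+o(1))f^h$ if $2h\ge N^{-1/2}$. Otherwise $U_N^h(x)=(1+o(1))f(x)g^{Nh}(Nx)$. In this case we apply the third relation to the precompact family $\{g^\tau\}_{\tau\ge0}$, using $\ell(g^\tau)\le1$ and $\min g^\tau\ge\min g$.

Now let $v_k\in\mathcal C$ satisfy $\ell(v_k)\le\eta_k$ and $R(v_k)\le R$. For $0<\delta\le1/2$, put $g_k=1-\delta+\delta v_k$. Adding a positive constant brings ratios closer to one, so $d(g_k)\le d(v_k)$ and $R(g_k)\le R$. Also,
\[
\min g_k\ge1-\delta,\qquad \ell(g_k)\le\sqrt{1-\delta}+\eta_k,\qquad \ell(g_k)/\min\sqrt{g_k}\le1+2\eta_k .
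\]
Let $F_0=1$, and let $F_k$ be $F_{k-1}(x)g_k(N_kx)$ divided by its mean. If each $N_k$ is large enough, \eqref{prod} gives by induction $R_0(F_k)\le R\prod_{j\le k}(1+3\eta_j)$, and then
\begin{equation}\label{iter}
R(F_k)\le\frac R{\sqrt{1-\delta}}\prod_{j\le k}(1+3\eta_j),\qquad \ell(F_k)\le\prod_{j\le k}\bigl(\sqrt{1-\delta}+2\eta_j\bigr).
\end{equation}
Moreover, $d(F_k)$ exceeds $\max_{j\le k}d(v_j)$ by as little as we wish. The factor $(1-\delta)^{-1/2}$ occurs only once in \eqref{iter}, and this makes the next step possible.\smallskip

{\bf 3. Iteration.} Suppose that $(\eta,R)$ is attainable, where $\eta$ is below a small absolute constant $\eta_0$. Use \eqref{iter} with all $\eta_j=\eta$, $\delta=\eta^{1/4}$ and $k=\lceil\eta^{-1/2}\rceil$. We obtain
\[
R(F_k)\le R\exp(\eta^{1/4}),\qquad \ell(F_k)\le\exp(-\eta^{-1/4}/4)\le\eta/2 .
\]
So $(\eta/2,R\exp(\eta^{1/4}))$ is attainable. Start from Step 1 and repeat. Since $\sum_j(2^{-j}\eta)^{1/4}<\infty$, there is $R_*$ such that $(\eta,R_*)$ is attainable for every $\eta>0$.\smallskip

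{\bf 4. The measure.} Choose $v_k$ with $d(v_k)\le1/k$, $\ell(v_k)\le2^{-k-4}$ and $R(v_k)\le R_*$. Form $F_k$ as in Step 2 with $\delta=1/2$. By \eqref{iter}, $\sup_kR(F_k)<\infty$ and $\ell(F_k)\to0$.

We impose one more condition on $N_k$. Given $F_{k-1}$, choose $r_k<\min\{r_{k-1},1/k\}$, with $r_0=1$, so that $\log F_{k-1}$ oscillates by at most $2^{-k}$ on intervals of length $2r_k$. Then take $N_k$ so large that $|\log(\av{F_k}_I/\av{F_{k-1}}_I)|\le2^{-k}$ whenever the length $|I|$ is at least $r_k$.

The limit $\sigma(I)=\lim_k\int_IF_k\,dm$ exists for every interval. For $|I|\ge r_{k+1}$, it equals $\int_IF_k\,dm$ up to a factor $\exp(\pm2^{-k})$. Consequently,
\[
|\log(\sigma(I)/\sigma(I'))|\le1/k+3\cdot2^{-k}\qquad\text{if }r_{k+1}\le|I|<r_k,
\]
and this logarithm is at most $2$ if $|I|\ge r_1$. The additive function $\sigma(I)$ is thus doubling, hence continuous, and it defines an even symmetric probability measure.

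For each $n$ and all large $k$ we have $w_n\sim F_k^{\pi/n}$. So the bound on $R(F_k)$ gives the required inequality for $\sqrt{w_n}$. Finally, if $I$ is centered at $x$ and $|I|=r_{k+1}$, then $\sigma(I)/m(I)\lesssim F_k(x)$. By Fatou's lemma, $\int\sqrt w\,dm\lesssim\liminf_k\ell(F_k)=0$, so $\sigma$ is singular.
\end{proof}

\end{document}
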